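\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IM}{\mathcal{M}}
\newcommand{\IA}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\del}{\partial}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\good}{\mathrm{good}}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Contact homology of mapping tori of symplectic isotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
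Fabert computed the full contact homology of the mapping torus of a Hamiltonian symplectomorphism of a closed symplectically aspherical manifold. We compute it for all closed semipositive symplectic manifolds and all nondegenerate symplectomorphisms which are symplectically isotopic to the identity, with no restriction on the flux. The differential algebra is isomorphic to its linear part, and its homology is the graded symmetric algebra on one copy of the Novikov homology of the flux for each period. No virtual techniques are used. Hyperbolic automorphisms of the two-torus show that linearization can fail outside the identity component.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Contact homology in the Floer case}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2m$. Let $\phi$ be a symplectomorphism which is \emph{nondegenerate}, meaning that the fixed points of all its iterates are nondegenerate. The mapping torus
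\[ M_\phi=\IR\times M/\{(t+1,p)\sim(t,\phi(p))\} \]
has a stable Hamiltonian structure $(\omega,dt)$ whose closed Reeb orbits are the periodic orbits of $\phi$. In the symplectic field theory of Eliashberg, Givental and Hofer \cite{EGH} these orbits generate a free graded commutative algebra with a differential $\del=\del_1+\del_2+\dots$, where $\del_n$ counts holomorphic spheres in $\IR\times M_\phi$ with one positive and $n$ negative punctures. Its homology is the \emph{contact homology} of $M_\phi$. The term $\del_1$ belongs to the Floer theory of the iterates of $\phi$. The question is what the higher terms add.

Fabert \cite{F1} answered this when $\omega$ vanishes on $\pi_2(M)$ and $\phi$ is Hamiltonian. The contact homology is then the graded symmetric algebra on one copy of $H_*(M)$ for each period. He computes it as a direct limit along ever smaller autonomous Hamiltonians, for which all cylinders are Morse trajectories and all other curves come in $S^1$-families. In \cite{F2} he interprets the $\del_n$ as an $L_\infty$-structure, assuming $\omega=\lambda c_1$ on $\pi_2(M)$ with $\lambda\geq0$, and finds that it is trivial for closed $M$ and Hamiltonian $\phi$. These are the most general computations known to us. Related operations on the Hamiltonian Floer complex of any closed symplectic manifold are constructed in \cite{AGV}. Borman, El Alami and Sheridan \cite[1.1]{BES} expect the resulting $L_\infty$-structure to be formal and abelian, and point to an enhancement of the Piunikhin--Salamon--Schwarz (PSS) isomorphism as the way to prove it.

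For symplectic isotopies with nonzero flux, Floer homology has been compared with Novikov homology by L\^e and Ono \cite{LO}, \cite{O}, \cite{L}. We know of no computation of the higher terms in this case. For the two-torus, Cotton-Clay \cite{CC} has announced a description of the rigid curves in $\IR\times M_\phi$.

\subsection{Main theorems and outline of the proof}

We weaken both hypotheses of \cite{F1} at once. Recall that $M$ is \emph{semipositive} if no $A\in\pi_2(M)$ has $\omega(A)>0$ and $3-m\leq c_1(A)<0$. This covers the manifolds of \cite{F1} and the closed ones of \cite{F2}, all Calabi--Yau manifolds, and all symplectic manifolds of dimension at most six.

Let $K$ be the field of fractions of the group ring $\IQ[H_2(M;\IR)\oplus\IR]$, whose monomials we write as $e^AU^w$. Our coefficient field is
\[ \Lambda=\Bigl\{\sum_i c_iT^{a_i}: c_i\in K,\ a_i\in\IR,\ a_i\to\infty\Bigr\}. \]
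Let $\theta$ be a closed one-form representing the flux of a symplectic isotopy from the identity to $\phi$. The variables $T$, $e^A$ and $U$ record the area of a curve in $M_\phi\cong S^1\times M$, its class in $M$, and the integral of $\theta\wedge dt$. Let $\widetilde M\to M$ be the smallest covering on which $\theta$ is exact. Its deck group is the group $\Gamma\subset\IR$ of periods of $\theta$. Using $\gamma\mapsto U^\gamma$ we set
\[ HN_*(M,\theta)=H_*(\widetilde M;\IQ)\otimes_{\IQ[\Gamma]}\Lambda . \]
The dimensions of these spaces are the Novikov Betti numbers of $[\theta]$, and $HN_*(M,0)=H_*(M;\Lambda)$.

The definition of contact homology needs a comment, because perturbations of period one need not make multiply covered cylinders regular. We take the parametrized periodic orbits as generators, as in Floer homology, and average over finitely many perturbations. This gives a differential algebra $(\IA,\del)$ for every $\phi$ as above, and we write $HC_*(M_\phi)$ for its homology. If the cylinders need no perturbation, as in \cite{F1}, then the algebra $\IA_{\good}$ of \cite{EGH}, generated by the good unparametrized orbits, is defined as well. We show that it is then a quasi-isomorphic subalgebra of $\IA$.

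\begin{maintheorem}\label{main}
Let $(M,\omega)$ be closed and semipositive, and let the nondegenerate symplectomorphism $\phi$ be the time-one map of a symplectic isotopy with flux $[\theta]$. For every regular choice of auxiliary data there is an automorphism of the algebra $\IA$ which preserves degree and period, has the identity as linear part, and conjugates $\del$ to $\del_1$. Moreover
\[ HC_*(M_\phi)\;\cong\;\Sym\Bigl(\bigoplus_{k\geq1}HN_{*+2}(M,\theta)\Bigr) \]
as algebras, where $\Sym$ is the graded symmetric algebra over $\Lambda$ and the $k$-th summand has period $k$. Both statements also hold for $\IA_{\good}$, up to any period for which it is defined.
\end{maintheorem}

Degrees are taken modulo $2$. If $H_1(M)$ is torsion-free, as is assumed in \cite{F1}, they can be read throughout modulo $2c_1(H_2(M))$, since the differentials and chain maps below are homogeneous.

For aspherical $M$ and $\theta=0$ this is Fabert's formula with coefficients extended to $\Lambda$. For a Hamiltonian map of the quintic threefold we get $4$ even and $204$ odd generators in each period. For an isotopy with nonzero flux on a surface of genus $g\geq2$ we get an exterior algebra with $2g-2$ generators in each period. The variable $U$ cannot be dropped: a Hamiltonian map of $T^2$ is also the end of an isotopy with $[\theta]\neq0$, and then $HN_*(T^2,\theta)=0$. We do not treat manifolds which are not semipositive, nor curves of higher genus or with several positive punctures.

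The second theorem shows that some hypothesis on $\phi$ is needed. It falls within the scope of the announcement \cite{CC}, and we claim no priority for it. We include a short proof because we know of none in print.

\begin{maintheorem}\label{sharp}
Let $\phi\in SL_2(\IZ)$ have trace greater than $2$ and act on $T^2$. Then $\IA_{\good}$ is defined and $\del_1=0$, but $\del_2\neq0$ in every sufficiently large period. In these periods the homology of $\IA_{\good}$ is strictly smaller than the symmetric algebra on cylindrical contact homology.
\end{maintheorem}

The reduction to Morse trajectories used in \cite{F1} is not available for Main Theorem \ref{main}. On semipositive manifolds its known form \cite[Proposition 7.4]{HS} needs further hypotheses, and a Hamiltonian isotopy cannot make the flux small. We proceed in three steps instead.

First, a holomorphic curve in $\IR\times M_\phi$ lies over a polynomial, whose level sets divide the domain into annuli. We perturb on each annulus by a formula which involves only that annulus, so that compatibility with gluing is built in. Transversality follows because the top annulus is the only one of maximal degree.

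Second, for Hamiltonian $\phi$ we close up the negative punctures and constrain them to cycles in $\widetilde M$. This is a version of the idea in \cite{BES}. It gives augmentations of $\IA$ with values in rings of square-zero variables and with prescribed linear part, and these force $\del$ to be conjugate to $\del_1$.

Third, linearizability is equivalent to an equality of dimensions in each period. We show that these dimensions do not change along the family of fluxes $\tau[\theta]$, by extending the deformation argument of \cite{LO}, \cite{O}, \cite{L} from cylinders to all our curves.

Section 2 describes the spheres, cylinders and branched covers that occur. The perturbations are defined in section 3 and made regular in section 4. Section 5 treats cobordisms, caps and changes of flux. Both theorems are proved in section 6. We take from Floer theory the Fredholm theory, Gromov--Floer compactness, gluing of regular solutions along nondegenerate orbits, coherent orientations and continuation maps; see \cite{Sch}, \cite{HS}, \cite{MDSa}, \cite{BM}. The other results that we quote are stated where they are used.

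\section{Moduli spaces}

\subsection{Spheres and cylinders}

Until section \ref{anosov}, $M$ is semipositive and $\theta$ is fixed. For a closed one-form $\rho$ on $M$ define $X_\rho$ by $\omega(X_\rho,\cdot)=\rho$. For a function on $M$ depending on parameters, $d$ is the differential along $M$. We consider families
\[ \alpha_t=\tau\theta+dH_t,\qquad \tau\in\IR,\quad t\in S^1=\IR/\IZ . \]
By \cite[Lemma 2.1]{LO} our $\phi$ is the time-one map of $X_{\alpha_t}$ for $\tau=1$ and some $H$. The flow identifies $M_\phi$ with $(S^1\times M,\omega+\alpha_t\wedge dt,dt)$. Fix an $\omega$-compatible almost complex structure $J$. As in \cite[Proposition 2.2]{F1}, a holomorphic curve in $\IR\times S^1\times M$ consists of a holomorphic map $h=s+it:\Sigma\to\IR\times S^1$ and a solution $u:\Sigma\to M$ of $(du-X_{\alpha_t}\otimes dt)^{0,1}=0$.

We choose $J$ as in the following lemma, which is obtained by passing to simple stable maps \cite[Proposition 6.1.2, Theorem 6.2.6]{MDSa}. A set has \emph{dimension at most $d$} if it is covered by countably many smooth maps from manifolds of dimension at most $d$. Transversality to the set means transversality to a fixed such family of maps.

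\begin{lemma}\label{spheres}
For generic $J$ no $J$-holomorphic sphere has negative Chern number, and the image in $M^\ell$ of the evaluation map on genus zero stable maps of class $A$ with $\ell$ marked points has dimension at most $2m+2c_1(A)+2\ell-6$.
\end{lemma}

Let $Z_i$ be the union of the nonconstant spheres with $c_1\leq i$. It has dimension at most $2m+2i-4$. Fix a bound $N\leq\infty$; all periods below are at most $N$. Let $P_k$ be the set of solutions $x:\IR/k\IZ\to M$ of $\dot x=X_{\alpha_t}(x)$.

\begin{definition}\label{cyl}
The family $\alpha$ and functions $F_k:\IR/k\IZ\times M\to\IR$ form \emph{regular cylinder data} if the following holds for all $k\leq N$.
\begin{itemize}
\item The orbits in $P_k$ are nondegenerate and avoid $Z_1$.
\item The two-jet of $F_k$ vanishes along their graphs, and $\alpha+dF_k$ has no other $k$-periodic orbits.
\item The Floer cylinders $\IR\times\IR/k\IZ\to M$ of $(\alpha+dF_k,J)$ are regular, and those of index at most two avoid $Z_0$.
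\end{itemize}
\end{definition}

Nondegeneracy holds for generic $H$ \cite{R}. Since $Z_1$ has codimension two, the rest of the first condition is achieved by moving either $\alpha$ or $J$ by a generic Hamiltonian diffeomorphism. The other two conditions then hold for suitable arbitrarily small $F_k$, by the transversality theorems of Floer theory \cite[section 3]{HS}, \cite{FHS}, \cite{LO}.

\subsection{Branched covers and their necks}

Let $\bk=(k_1,\dots,k_n)$ be positive integers with sum $k$, and put
\[ B(\bk)=\Bigl\{z\in\IC^n: z_i\neq z_j\text{ for }i\neq j,\ \sum k_iz_i=0\Bigr\}. \]
A point $z$ determines the surface $\Sigma=\IC-\{z_1,\dots,z_n\}$ and the map
\[ h=s+it=\frac1{2\pi}\log\prod_i(\zeta-z_i)^{k_i}:\Sigma\to\IR\times S^1 . \]
On an annulus where $h$ is a covering of degree $j$, a \emph{marker} is one of the $j$ lifts of $t$ to $\IR/j\IZ$. Near $\infty$ we use the marker asymptotic to $k\arg\zeta/2\pi$. Every genus zero cover with one positive puncture, a marker there, and ordered negative punctures of degrees $\bk$ is isomorphic to exactly one of these. Scaling $z$ translates $s$, and this defines an $\IR$-action.

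Let $m_{ij}$ be the infimum of $\max s$ over all paths in $\IC$ from $z_i$ to $z_j$. It is a continuous function of $z\in\IC^n$ with values in $[-\infty,\infty)$, and equals $-\infty$ exactly when $z_i=z_j$. For nonempty $S\subset\{1,\dots,n\}$ put
\[ a_S=\max_{i,j\in S}m_{ij},\qquad b_S=\min_{i\in S,\,j\notin S}m_{ij},\qquad k_S=\sum_{i\in S}k_i, \]
with $\min\emptyset=+\infty$. The components of $\{s<c\}\subset\IC$ are discs by the maximum principle. By the Riemann--Hurwitz formula, such a disc with $r$ of the roots $z_i$ contains $r-1$ critical points of $h$, counted with multiplicity. So the finite $m_{ij}$ are the critical levels of $s$. For $a_S<c<b_S$ one disc contains precisely the roots labelled by $S$. The boundaries of these discs sweep out an annulus without critical points, which we call the \emph{neck} of $S$. A marker identifies it with $(a_S,b_S)\times\IR/k_S\IZ$.

There are at most $2n-1$ necks, and they fill $\Sigma$ up to finitely many level curves. The neck of $\{1,\dots,n\}$ is the \emph{top neck}. \emph{Every other neck has degree less than $k$.} A \emph{marked cover} is a point of $B(\bk)$ together with a marker on each of the other necks. Its \emph{multiplicity} is the product of the numbers $1/k_S$ over those necks.

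If we cut a marked cover along a neck of finite length and extend both sides by half-cylinders, we get two marked covers. The marker of the neck becomes the top marker of the lower one. Gluing reverses this operation, and multiplicities multiply.

\begin{lemma}\label{strata}
Let $n\geq2$.
\begin{itemize}
\item[(i)] $B(\bk)$ has a finite partition into $\IR$-invariant submanifolds, called strata, on each of which the set of necks is constant and their finite endpoints are smooth functions. Each stratum of codimension one (a \emph{wall}) has an open stratum (a \emph{chamber}) on either side, and the endpoints extend smoothly from each side to the wall.
\item[(ii)] If the critical levels are bounded above, then $z$ is bounded. If they are also bounded below, then $z$ lies in a compact subset of $B(\bk)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Covers with a multiple critical point form a complex subvariety of the connected manifold $B(\bk)$. It is proper, as one sees by gluing pairs of pants. On its complement the $n-1$ critical values of $h$ are local coordinates. Indeed, a tangent vector changes them by the values of $-\frac1{2\pi}\sum k_i\dot z_i/(\zeta-z_i)$ at the critical points. The numerator of this function has degree at most $n-2$, so if all these values vanish then $\dot z=0$.

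The chambers are the components of the set where the critical points are simple and have distinct levels. The walls are the components of the set where they are simple and exactly one pair has the same level. The rest is semialgebraic of codimension at least two. Partition it into connected invariant submanifolds on which the multiplicities of the critical points and the order relations among their levels are constant. Along each stratum the critical levels are smooth and the sublevel sets between them move by isotopy. This gives (i).

(ii) If $|z|\to\infty$, rescale to $|z|=1$. Then all $m_{ij}$ tend to $-\infty$. In the limit all $z_i$ agree and hence vanish, a contradiction. A lower bound on the $m_{ij}$, $i\ne j$, prevents collisions.
\end{proof}

For $n=1$ the space $B(\bk)$ is a point, which we count as a chamber.

\section{Domain-dependent Hamiltonians}

\subsection{Definition of the perturbations}

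Fix a smooth function $\beta:\IR\to[0,1]$ with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$, and put $\beta(\infty)=1$. Given regular cylinder data, choose for each $j$ a smooth function $G_j(s,t,p)$ on $\IR\times\IR/j\IZ\times M$ supported in $\frac13\leq s\leq\frac23$.

To each point of a marked cover we assign a closed one-form $\rho$ on $M$. On a neck $(a,b)\times\IR/j\IZ$ it is
\begin{equation}\label{rho}
\rho=\alpha_t+\beta(s-a)\beta(b-s)\,dF_j(t,\cdot)+\beta(b-a)\,dG_j(s-a,t,\cdot),
\end{equation}
where the last term is absent if $a=-\infty$. Outside the necks $\rho=\alpha_t$. This is a smooth family on $\Sigma$, and we study the equation
\begin{equation}\label{eq}
(du-X_\rho\otimes dt)^{0,1}=0 .
\end{equation}
As in \cite{F1}, only the Hamiltonian depends on the domain, while $J$ stays fixed.

For $x\in P_k$ and $y_i\in P_{k_i}$ let $\IM(x;y_1,\dots,y_n)$ be the space of marked covers with a solution $u$, modulo $\IR$, where $u$ converges to $x$ at $\infty$ and to $y_i$ at $z_i$ in the coordinates given by the markers. For $n=1$ these are the Floer cylinders of $\alpha+dF_k$, and we omit the $s$-independent ones. If $D_u$ is the linearized operator, the expected dimension is $\ind D_u+2n-3$. Solutions of expected dimension zero are called \emph{rigid}.

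We use the coherent orientations of \cite{BM} and the complex orientation of $B(\bk)$. Formula \eqref{rho} does not involve the ordering of the punctures. Permuting them therefore preserves the moduli spaces, and changes orientations by the Koszul sign. The \emph{weight} of a solution is
\[ \wt_\tau(u)=T^{\int u^*\omega+\tau w(u)}\;e^{\int u^*\sigma}\;U^{w(u)},\qquad w(u)=\int_\Sigma u^*\theta\wedge dt . \]
Here $\sigma$ is a fixed closed two-form with values in $H_2(M;\IR)$ such that $\int_A\sigma=A$ for all $A$. Weights are locally constant on moduli spaces and multiply under gluing. To \emph{count} solutions means to add up the products of sign, multiplicity and weight.

\subsection{Compatibility with compactness}

Away from the critical points of $h$ we use $(s,t)$ as local coordinates, and we define the energy by $E(u)=\int_\Sigma|\del_su|^2\,ds\,dt$. The symbol $O(1)$ denotes a quantity bounded in terms of the data and the period, uniformly in the cover and in $u$.

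\begin{lemma}\label{coherent}
\begin{itemize}
\item[(i)] The form $\rho$ does not depend on the markers of necks of length at most one. It depends continuously on $z$, smoothly along strata, and smoothly up to each wall from either side.
\item[(ii)] If a neck has finite length greater than four, then $\rho$ is obtained by gluing the forms on the two covers which result from cutting it.
\item[(iii)] Every solution satisfies $E(u)=\int u^*\omega+\tau w(u)+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are read off from \eqref{rho} and lemma \ref{strata}. Note that a neck appears or disappears only with length zero. For (iii), the equation $\del_su+J(\del_tu-X_\rho)=0$ gives
\begin{equation}\label{energy}
E(u)=\int u^*\omega+\int\rho(\del_su)\,ds\,dt .
\end{equation}
Write $\rho=\tau\theta+dQ$ with the function $Q$ on $\Sigma\times M$ given by \eqref{rho}. By Stokes' theorem $\int dQ(\del_su)$ is a sum of integrals over the asymptotic orbits minus $\int(\del_sQ)(u)$. The function $\del_sQ$ is uniformly bounded. On each neck it is supported in a set of area at most $4k$.
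\end{proof}

\section{Transversality}

\subsection{Universal moduli space}

\begin{theorem}\label{trans}
The $G_j$ can be chosen so that, over every stratum and for all markers, the spaces $\IM(x;y_1,\dots,y_n)$ with $n\geq2$ are cut out transversally, and evaluation at an additional free point of $\Sigma$ is transverse to $Z_0$.
\end{theorem}

Cylinder data together with such $G_j$ are called \emph{regular data}.

\begin{proof}
We use induction on the period $k$ of $x$. The equation involves only $G_1,\dots,G_k$, and $G_k$ occurs exactly once, on the top neck, with coefficient one. Fix the earlier functions and let $G_k$ vary in a separable Banach space of smooth functions which is dense among those with the prescribed support, for instance Floer's $C_\varepsilon$-space.

Let $u$ be a solution, let $\zeta_1,\dots,\zeta_r$ be distinct points of the domain, and let $p>2$. We claim that
\[ (\xi,\dot G)\longmapsto\bigl(D_u\xi-(X_{d\dot G}\otimes dt)^{0,1},\ \xi(\zeta_1),\dots,\xi(\zeta_r)\bigr),\qquad \xi\in W^{1,p}, \]
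is onto. Its image is closed and of finite codimension because $D_u$ is Fredholm. Let $(\psi,v_1,\dots,v_r)$ annihilate the image. Away from the $\zeta_i$ the form $\psi$ is smooth and $D_u^*\psi=0$. At a point of the collar $\frac13<s-a<\frac23$ in the top neck, the value of $X_{d\dot G}$ can be prescribed, with $\dot G$ supported arbitrarily near that point. Hence $\psi$ vanishes on the collar. By unique continuation $\psi=0$, and then all $v_i=0$.

So over each stratum the universal moduli space is a Banach manifold, and evaluation at distinct points is a submersion on it. There are countably many conditions to satisfy, and the Sard--Smale theorem provides $G_k$.
\end{proof}

\subsection{Ends of the moduli spaces}

\begin{theorem}\label{ends}
Fix regular data and the asymptotic orbits.
\begin{itemize}
\item[(i)] There are finitely many rigid solutions below any energy bound.
\item[(ii)] The ends of the one-dimensional moduli space of a given weight correspond bijectively to pairs of rigid solutions with that total weight, one attached to a negative puncture of the other. The count of these ends is zero.
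\end{itemize}
\end{theorem}

\begin{proof}
Take a sequence of solutions of bounded energy and expected dimension $d\leq1$. After passing to a subsequence the set of necks is constant and their lengths converge in $[0,\infty]$. Cut along the finite necks whose length diverges. The pieces subconverge up to translation by lemma \ref{strata}, and so do the equations by lemma \ref{coherent}. Gromov--Floer compactness gives a tree of $r+1$ solutions $u_v$, possibly including cylinders, with trees of $J$-spheres attached to the $u_v$ or to periodic orbits. Let $d_v$ be the expected dimensions and $c$ the total Chern number of the spheres. The Fredholm index and the number $n-1$ are additive, so
\begin{equation}\label{dim}
d=\sum_vd_v+r+2c .
\end{equation}
All terms are nonnegative. Hence every sphere has Chern number zero and lies in $Z_0$. A family of dimension $d_v\leq1$ with a free marked point has dimension at most three, so it avoids $Z_0$ by theorem \ref{trans} and definition \ref{cyl}. The periodic orbits avoid $Z_0$ as well. Thus there are no spheres. For $d=0$ we get $r=0$, which proves (i).

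For $d=1$ a broken limit consists of two rigid solutions, and these lie over chambers. Nearby covers are parametrized by open sets in the two chambers modulo $\IR$ and by the length of the connecting neck. They carry the glued equation. By the gluing theorem each such pair is the limit of exactly one end.

Remove these ends. What remains is compact, avoids the strata of codimension at least two, and meets the walls in finitely many points. Over the closure of each chamber it is a compact oriented one-manifold with locally constant multiplicity, so its boundary has count zero. It remains to see that the wall points cancel. The necks of a cover on a wall persist on both sides. Any further neck on either side is short, so its marker does not affect the equation. Summing over that marker cancels its factor $1/k_S$. The two sides therefore contribute the same total multiplicity, with opposite boundary orientations.
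\end{proof}

\section{Cobordism}

\subsection{Moduli spaces}\label{cob}

Take two sets of regular data for the same $J$, and let $\rho^\pm$ be the forms \eqref{rho}. Choose a smooth function $\nu$ with $\nu(a)\geq\max(a,0)$, such that $\nu(a)=0$ for $a\leq-1$ and $\nu(a)=a$ for $a\geq1$. Put $\nu(-\infty)=0$. With functions $\hat G_j$ of the same kind as $G_j$ define
\begin{equation}\label{rhohat}
\hat\rho=\beta(s)\rho^++(1-\beta(s))\rho^-+e^{-\nu(a)^2}\beta(b-\nu(a))\,d\hat G_j(s-\nu(a),t,\cdot),
\end{equation}
where the last term is present on each neck $(a,b)\times\IR/j\IZ$. We consider \eqref{eq} with $\hat\rho$ in place of $\rho$ and do not divide by $\IR$. The expected dimension is $\ind D_u+2n-2$. We call the solutions \emph{cobordism curves}.

\begin{theorem}\label{cobends}
For suitable $\hat G_j$ there are finitely many rigid cobordism curves with given asymptotics below any energy bound. Consider a one-dimensional moduli space of fixed weight on which the energy is bounded. The count of its ends is zero, and they correspond bijectively to the following configurations:
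\begin{itemize}
\item a rigid $\rho^+$-solution with a rigid cobordism curve at each negative puncture;
\item a rigid cobordism curve with a rigid $\rho^-$-solution at one negative puncture.
\end{itemize}
\end{theorem}

\begin{proof}
In period $k$ the function $\hat G_k$ occurs only on the top neck, with a positive coefficient. So the proof of theorem \ref{trans} applies, now also for $n=1$.

In a sequence of solutions we may assume that every critical level converges in $[-\infty,\infty]$. On pieces moving to $-\infty$ the form $\hat\rho$ eventually equals $\rho^-$. On pieces moving to $+\infty$ it differs from $\rho^+$ by terms which decay faster than exponentially, with all derivatives. The remaining pieces, including the middle of any neck with $a\to-\infty$ and $b\to+\infty$, carry \eqref{rhohat} in the limit. Hence in the limit tree every path from the top to a negative puncture meets exactly one cobordism curve.

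Formula \eqref{dim} holds with $r$ equal to the number of $\rho^\pm$-solutions. Spheres are excluded as before, and $r=1$ gives the two listed cases. In both cases one parameter, the translation of the $\rho^\pm$-solution, determines the lengths of all necks to be glued. Gluing and the cancellation at walls are as in theorem \ref{ends}.
\end{proof}

\subsection{Caps}\label{caps}

Now let $\rho^+$ come from regular data with $\tau=0$, and put $\rho^-=0$ in \eqref{rhohat}. The form $\theta$ still enters the weights. Since $\hat\rho$ vanishes for $s\leq0$, we can consider smooth solutions $u:\IC\to M$ with a limit $x$ at $\infty$. They are $J$-holomorphic near the roots. Lemma \ref{coherent}(iii) holds for them with the same proof. The form $\hat\rho$ involves only the necks with $b>0$, and depends on $a$ only through $\max(a,-1)$. So when roots collide, it converges to the form $\hat\rho$ of the limit polynomial.

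Let $I$ be a finite ordered set. For $i\in I$ choose a period $k_i$, a closed oriented manifold $Y_i$ and a smooth map $\tilde f_i:Y_i\to\widetilde M$. Let $f_i$ be its projection to $M$ and put $e_i=2m-\dim Y_i$. For nonempty $S\subset I$, an \emph{$S$-cap} is a solution over a marked cover in $B((k_i)_{i\in S})$ together with points $p_i\in Y_i$ such that $u(z_i)=f_i(p_i)$. Its weight is
\[ \wt_0(u)\cdot U^{\sum_{i\in S}k_i\,g(\tilde f_i(p_i))}, \]
where $g$ is a fixed primitive of $\theta$ on $\widetilde M$. Along a path of caps $w(u)$ changes by $-\sum k_i\int\theta$, with the integrals taken over the paths $u(z_i)$. So the weight is locally constant.

\begin{theorem}\label{capends}
After a small homotopy of the $f_i$ and for suitable $\hat G_j$, there are finitely many rigid $S$-caps below any energy bound. The ends of the one-dimensional space of $S$-caps of given weight have count zero. They correspond bijectively to the rigid $\rho^+$-solutions with a rigid cap at each negative puncture, where the label sets of these caps form an unordered partition of $S$.
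\end{theorem}

\begin{proof}
Let $S'\subset I$ have $r'\geq1$ elements, and consider stable maps of class $A$ with marked points labelled by $\{0\}\sqcup S'$. Move the $f_i$ independently by small generic diffeomorphisms. Then for all $S'$ and $A$ the product of the $f_i$, $i\in S'$, is transverse to the $S'$-components of the maps of lemma \ref{spheres}. So the values at the point $0$ of the stable maps which meet these constraints form a set $W_{S',A}\subset M$ of dimension at most
\begin{equation}\label{W}
2m+2c_1(A)+2r'-4-\sum_{i\in S'}e_i .
\end{equation}
In the proof of theorem \ref{trans} we may take the roots among the points $\zeta_i$. We can therefore choose the $\hat G_j$ so that, over all strata, the solutions with each root constrained to some $f_i$ or some $W_{S',A}$ are regular, and evaluation at a further free point is transverse to $Z_0$.

Take a sequence of caps of bounded energy and dimension $d\leq1$. Cut along the finite necks with $b\to+\infty$ and diverging length. The critical levels of the lowest pieces are bounded above, so their polynomials subconverge by lemma \ref{strata}, possibly with colliding roots. Call a root of a limit polynomial \emph{exceptional} if several roots collide there or a sphere bubbles off there. The equation is unperturbed near such a point. Gromov compactness with marked points attaches to it a stable map of some class $A$ which carries the labels $S'$ of the roots converging to it. So the limit solution sends this point to $W_{S',A}$.

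Before the limit, these roots and the class $A$ contribute $2r'-\sum_{S'}e_i+2c_1(A)$ to the expected dimension. By \eqref{W}, one root constrained to $W_{S',A}$ contributes at most $2r'-\sum_{S'}e_i+2c_1(A)-2$. If there are $\ell$ exceptional roots, \eqref{dim} is therefore replaced by
\[ d\geq\sum_vd_v+r+2c+2\ell . \]
Here $r$ is the number of $\rho^+$-solutions, $c$ is the Chern number of the remaining spheres, and all $d_v\geq0$. Hence $\ell=c=0$. The proof now ends as for theorems \ref{ends} and \ref{cobends}.
\end{proof}

\subsection{Changing the flux}\label{flux}

If $\rho^+$ and $\rho^-$ have the same $\tau$, lemma \ref{coherent}(iii) holds for cobordism curves. If not, the energy needs a separate estimate. For cylinders, the device of deforming by a form which vanishes near the orbits is due to L\^e and Ono \cite{LO}, \cite{O}.

Let $N$ be finite and let $\alpha$ satisfy the first condition of definition \ref{cyl}. Its orbits of period at most $N$ trace out finitely many disjoint circles in $S^1\times M$, transverse to the fibres. A thin tubular neighbourhood of them meets each fibre in disjoint balls. On each ball take the primitive of $\theta$ which vanishes at the centre. Cutting it off and subtracting its differential, we get a family $\eta_t=\theta+dH'_t$ which vanishes on a neighbourhood $\mathcal O$ of the circles.

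By the Arzel\`a--Ascoli theorem there is $c_0>0$ such that every loop $x:\IR/j\IZ\to M$ with $j\leq N$ and $\|\dot x-X_\alpha(x)\|_{L^2}<2c_0$ has its graph in $\mathcal O$. Put $C=\|\eta\|_\infty\max(1,\sqrt N/c_0)$, and let $\delta$ satisfy
\begin{equation}\label{delta}
|\delta|\,C\leq\tfrac12,\qquad |\delta|\sqrt N\,\|\eta\|_\infty<c_0/2 .
\end{equation}
The orbits of $\alpha+\delta\eta$ of period at most $N$ lie in $\mathcal O$, so they are those of $\alpha$. Complete both $\alpha$ and $\alpha+\delta\eta$ to regular data with $\sqrt N\|dF_j\|_\infty<c_0/2$ for all $j$.

\begin{lemma}\label{estimate}
Let $u$ be a solution for either set of data, or a cobordism curve between them in either direction. Then
\[ |w(u)|\leq C\,E(u)+O(1),\qquad E(u)\leq2\Bigl(\int u^*\omega+(\tau+\delta)w(u)\Bigr)+O(1). \]
The same holds for the cylinders in the usual homotopies from the composites of the two continuation maps to the identity.
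\end{lemma}

\begin{proof}
In each case the form in the equation is $\alpha+\delta\chi(s)\eta+dQ$ with $0\leq\chi\leq1$, and $\int dQ(\del_su)=O(1)$ as in lemma \ref{coherent}. Moreover $\sqrt N|dQ|<c_0/2$ outside some collars of total area $O(1)$, which carry the terms $G_j$ and $\hat G_j$. For the homotopies this holds if we glue the continuation data, interpolate linearly to the constant data, and perturb on a collar of bounded length.

Consider a level circle in a neck, outside these collars. If $\|\del_su\|_{L^2}<c_0$ on it, then $\|\del_tu-X_\alpha\|_{L^2}<2c_0$, and $\eta$ vanishes along it. Otherwise
\[ \int|\eta(\del_su)|\,dt\leq\|\eta\|_\infty\sqrt N\,\|\del_su\|_{L^2}\leq C\|\del_su\|_{L^2}^2 . \]
On the collars use $|\del_su|\leq1+|\del_su|^2$. Together this gives $\int_\Sigma|\eta(\del_su)|\leq CE(u)+O(1)$. The first claim follows because $w(u)=\int\eta(\del_su)+O(1)$. By \eqref{energy},
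\[ E(u)=\int u^*\omega+(\tau+\delta)w(u)-\delta\int(1-\chi)\eta(\del_su)+O(1). \]
The last integral term is at most $\frac12E(u)+O(1)$, which gives the second claim.
\end{proof}

\section{Contact homology}

\subsection{Chain complex}

Let $V_k$ be the $\Lambda$-vector space with a generator $q_x$ of degree $m-2+\mu_{CZ}(x)$ for each $x\in P_k$. We regard $q_x$ as a generator of the orientation line of $x$. The shift of $t$ then defines an action of $\IZ/k$ on $V_k$, with signs. Put $V=\bigoplus_{k\leq N}V_k$ and $\IA=\Sym(V)$. The period of a monomial is the sum of the periods of its factors, and the part $\IA^k$ of period $k$ has finite dimension. Define a derivation of degree $-1$ by
\[ \del q_x=\sum_{n\geq1}\frac1{n!}\sum_{y_1,\dots,y_n}\#\IM(x;y_1,\dots,y_n)\;q_{y_1}\cdots q_{y_n}, \]
where $\#$ is the count of rigid solutions. It lies in $\Lambda$ by lemma \ref{coherent}(iii) and theorem \ref{ends}(i). The $n$-th term is $\del_n$, and $(V_k,\del_1)$ is the Floer complex of $\alpha+dF_k$.

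\begin{proposition}\label{inv}
We have $\del^2=0$. For fixed $J$ and $\tau$, any two sets of regular data give quasi-isomorphic differential algebras and quasi-isomorphic complexes $V_k$.
\end{proposition}

\begin{proof}
The coefficients of $\del^2$ are the counts of ends in theorem \ref{ends}(ii). Counting rigid cobordism curves by the same formula defines an algebra homomorphism $\Phi:\IA^+\to\IA^-$, and theorem \ref{cobends} says that $\Phi\del^+=\del^-\Phi$. The linear part of $\Phi$ is Floer's continuation map, which is a quasi-isomorphism \cite{HS}, \cite{LO}. In characteristic zero $\Sym$ commutes with homology. The filtration by word length is finite on each $\IA^k$, so $\Phi$ is a quasi-isomorphism too.
\end{proof}

Suppose that the data are regular with $F_k=0$ for all $k\leq N$. For a closed Reeb orbit $\gamma$ of period $k$, parametrized by $x$, let $q_\gamma$ be the average of $q_x$ over $\IZ/k$. It vanishes exactly when $\gamma$ is bad \cite{BM}. The $q_\gamma$ of the good orbits form a basis of the invariant subspace $V_{\good}\subset V$, and we put $\IA_{\good}=\Sym(V_{\good})$.

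Now $\del_1$ commutes with the shifts. For $n\geq2$ the equation does not depend on the markers at the negative punctures, so averaging over them gives $\del_nV\subset\Sym^n(V_{\good})$. Thus $\IA_{\good}$ is a differential subalgebra. If $\gamma$ has covering multiplicity $\kappa_\gamma$, then $\kappa_\gamma$ of the top markers of a curve asymptotic to $\gamma$ induce the parametrization $x$. So $\del q_\gamma$ is $\kappa_\gamma$ times the count of curves without markers, averaged over the perturbations. This is the differential of \cite{EGH}, up to the normalization of the generators.

\begin{proposition}\label{good}
In this situation $\IA_{\good}\subset\IA$ and $V_{\good}\subset V$ are quasi-isomorphisms.
\end{proposition}

\begin{proof}
By the word length filtration it suffices to show that $\IZ/k$ acts trivially on $H(V_k)$. For $\vartheta\in[0,1]$ put $\alpha^\vartheta_t=\alpha_{t+\vartheta}$. Shifting $t$ by $\vartheta$ identifies the orbits, cylinders and weights of $\alpha$ with those of $\alpha^\vartheta$. Compose this isomorphism with the continuation map back to $\alpha$, using the constant homotopy for $\vartheta=0$ and $\vartheta=1$. The forms $\alpha^\vartheta-\alpha$ are exact, and the data at both ends of the cylinder are regular for every $\vartheta$. So the rigid solutions in a generic such family give a chain homotopy from the identity at $\vartheta=0$ to the generator of $\IZ/k$ at $\vartheta=1$.
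\end{proof}

\subsection{A criterion for linearization}

The next lemma is a form of the principle that an unobstructed $L_\infty$-algebra is homotopy abelian; see for example \cite{KKP}. Square-zero variables are used in a similar way in \cite{GPS}.

\begin{lemma}\label{alg}
Let $V=\bigoplus_{1\leq k\leq N}V_k$ with each $V_k$ graded and of finite dimension over $\Lambda$. Let $\del=\del_1+\del_2+\dots$ be a differential on $\Sym(V)$ which preserves the period. The following are equivalent.
\begin{itemize}
\item[(a)] An automorphism which preserves degree and period and has the identity as linear part conjugates $\del$ to $\del_1$.
\item[(b)] $H(\Sym(V),\del)$ and $\Sym(H(V,\del_1))$ have the same dimension in each period $k\leq N$.
\end{itemize}
Both follow from this condition:
\begin{itemize}
\item[(c)] For every finite list $c_1,\dots,c_n$ from some homogeneous spanning set of $\bigoplus_kH(V_k)^*$ there is an algebra homomorphism
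\[ \varepsilon:\Sym(V)\to\Lambda[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2) \]
with $\varepsilon\del=0$, whose restriction to $V$ is $\sum\bar c_i\epsilon_i$ modulo products of the $\epsilon_i$. Here $\bar c_i$ is a cocycle representing $c_i$, and the $\epsilon_i$ are graded commuting variables with the parities of the $c_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly (a) implies (b). Assume (b) or (c). Both are preserved by the automorphisms in (a). Suppose that $\del=\del_1+\del_n+\del_{n+1}+\dots$ with $n\geq2$. Then $\del_n$ anticommutes with $\del_1$ and induces a map $o_n:H(V)\to\Sym^nH(V)$. We claim that $o_n=0$.

In case (b), the spectral sequence of the word length filtration starts from $\Sym(H(V))$ and must degenerate there. Its first possibly nonzero differential restricts to $o_n$.

In case (c), let $v\in V$ be a $\del_1$-cycle. The map $\varepsilon$ kills words of length greater than $n$, so
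\[ 0=\varepsilon(\del v)=\varepsilon(\del_nv)=\pm\langle c_1\cdots c_n,o_n[v]\rangle\,\epsilon_1\cdots\epsilon_n . \]
In characteristic zero the products $c_1\cdots c_n$ span the dual of $\Sym^nH(V)$ in each period. This proves the claim.

Over a field it follows that $\del_n=\del_1\psi-\psi\del_1$ on $V$, for a map $\psi:V\to\Sym^n(V)$ which preserves degree and period. The automorphism $\Theta_n$ given by $v\mapsto v+\psi(v)$ satisfies $\Theta_n\del\Theta_n^{-1}=\del_1$ on $V$ modulo words of length greater than $n$. It is the identity in periods less than $n$. So the composites $\Theta_n\cdots\Theta_2$ stabilize in each period, and their limit is the automorphism in (a).
\end{proof}

\subsection{Proof of Main Theorem \ref{main}}

We begin with $\tau=0$. For $\tilde f:Y\to\widetilde M$ as in section \ref{caps}, counting rigid caps with one root of multiplicity $k$ gives a cocycle on $V_k$. Denote its class by $c_k(\tilde f)$. We use the PSS isomorphism in the following form; see \cite{PSS}, \cite[12.1]{MDSa}, and \cite[section 2]{OP} for coverings and local coefficients.

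\begin{theorem}\label{pss}
Let $\tau=0$, and let $\gamma\in\Gamma$ act on $\Lambda$ by $U^{k\gamma}$. Then $\tilde f_*[Y]\mapsto c_k(\tilde f)$ defines an isomorphism
\[ H_{2m-2-d}(\widetilde M;\IQ)\otimes_{\IQ[\Gamma]}\Lambda\longrightarrow H_d(V_k,\del_1)^* . \]
\end{theorem}

To match the usual statement, note that for a cylinder between contractible orbits $w(u)$ is the difference of the integrals $\int_0^kg\,dt$ over the ends of a lift to $\widetilde M$. After rescaling the generators, the factors $U^{w(u)}$ thus define the indicated local system. The noncontractible orbits span an acyclic summand, by continuation to a small Hamiltonian.

By Thom's theorem the classes $\tilde f_*[Y]$ span $H_*(\widetilde M;\IQ)$. So the $c_k(\tilde f)$ span $H(V_k)^*$. The map $\gamma\mapsto U^{k\gamma}$ embeds $\IQ[\Gamma]$ in $\Lambda$, so the dimension of the left side is a Novikov Betti number, whatever $k$ is. Poincar\'e duality for these numbers gives
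\begin{equation}\label{linear}
H_*(V_k,\del_1)\cong HN_{*+2}(M,\theta).
\end{equation}

\begin{proposition}\label{ham}
For $\tau=0$ and any regular data, $(\IA,\del)$ satisfies condition (c) of lemma \ref{alg}.
\end{proposition}

\begin{proof}
Given classes $c_i=c_{k_i}(\tilde f_i)$ for $i\in I=\{1,\dots,n\}$, make the choices of theorem \ref{capends}. Define an algebra homomorphism by
\[ \varepsilon(q_x)=\sum_{\emptyset\neq S\subset I}\#\{\text{rigid $S$-caps asymptotic to }x\}\ \prod_{i\in S}\epsilon_i . \]
The caps are oriented as fibre products with the $Y_i$, taken in the same order as the $\epsilon_i$. The terms with one variable are the required cocycles. Since $\epsilon_i^2=0$, the coefficient of $\prod_S\epsilon_i$ in $\varepsilon(\del q_x)$ counts rigid solutions with a rigid cap at each negative puncture, where the label sets partition $S$. The factorial in the definition of $\del$ cancels the orderings of the parts. This is the count of ends in theorem \ref{capends}, so it vanishes.
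\end{proof}

\begin{proposition}\label{const}
For fixed $J$ and $k$, the dimensions of $H_d(\IA^k,\del)$ and $H_d(V_k,\del_1)$ do not depend on $\tau$.
\end{proposition}

\begin{proof}
Take $N=k$. By proposition \ref{inv} the dimensions are functions of $\tau\in\IR$ alone, so it suffices to show that they are locally constant. Fix $\tau$, let $\delta$ satisfy \eqref{delta}, and use the data of section \ref{flux}. Let $\del$ be the differential for $\alpha$, and let $\del^+$ be the one for $\alpha+\delta\eta$.

Let $\Lambda_C\subset\Lambda$ be the subring of series $\sum n_iT^{a_i}e^{A_i}U^{w_i}$ with $n_i\in\IQ$ and $a_i\to\infty$ for which $|w_i|-Ca_i$ is bounded above. By lemmas \ref{estimate} and \ref{coherent}(iii), the matrix of $\del$ on $\IA^k$ has entries in $\Lambda_C$. Since $|\delta|C<1$, the substitution $U^w\mapsto T^{\delta w}U^w$ defines a ring homomorphism $\Lambda_C\to\Lambda$. It is injective, because it sends distinct monomials to distinct monomials. It turns $\del$ into the differential $\del^-$ which counts the same curves with the weights $\wt_{\tau+\delta}$. A minor of $\del$ vanishes exactly when the corresponding minor of $\del^-$ does. So $\del$ and $\del^-$ have the same ranks, and so do their linear parts.

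Now count cobordism curves from $\alpha+\delta\eta$ to $\alpha$ with the weights $\wt_{\tau+\delta}$. By lemma \ref{estimate} a bound on the exponent of $T$ bounds the energy. So the counts lie in $\Lambda$, and theorem \ref{cobends} gives a homomorphism $\Phi$ with $\Phi\del^+=\del^-\Phi$. By the same lemma the reverse continuation map and the two chain homotopies are defined over $\Lambda$. Hence the linear part of $\Phi$ is a quasi-isomorphism, and then so is $\Phi$.
\end{proof}

We can now finish the proof. By proposition \ref{ham} and lemma \ref{alg}, condition (b) holds for $\tau=0$. By proposition \ref{const}, both (b) and \eqref{linear} hold for $\tau=1$ and any regular data. Lemma \ref{alg} gives the automorphism, and therefore
\[ HC_*(M_\phi)\cong H_*(\IA,\del_1)\cong\Sym\Bigl(\bigoplus_kH_*(V_k,\del_1)\Bigr)\cong\Sym\Bigl(\bigoplus_kHN_{*+2}(M,\theta)\Bigr). \]
In particular the answer does not depend on $J$. If $\IA_{\good}$ is defined up to period $N$, proposition \ref{good} transfers (b) and \eqref{linear} to it, and lemma \ref{alg} applies again. \qed

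\subsection{Proof of Main Theorem \ref{sharp}}\label{anosov}

If $\pi_2(M)=0$, the construction of $\IA$ and $\IA_{\good}$ applies to any mapping torus. One takes $\alpha=0$ and lets $J$ be a complex structure on the vertical tangent bundle. The map $u$ becomes a section of $t^*M_\phi$, the functions $F_j$ and $G_j$ live on the $j$-fold cyclic cover of $M_\phi$, and the weight is $T^{\int u^*\omega}$. The proofs in sections 3 and 4 are unchanged, and there are no spheres.

Choose linear Darboux coordinates on $\IR^2$ in which $\phi=\operatorname{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$. We keep the name $\IZ^2$ for the lattice. On $\IR\times\IR^2$ put
\[ R_\vartheta(t,p)=(t+\vartheta,\phi^{-\vartheta}p),\qquad L_v(t,p)=(t,p+v),\qquad J_t=\phi^{-t}J_0\phi^t , \]
with $J_0$ standard. These maps preserve $\omega$ and $J$. The mapping torus is the quotient by the group generated by $R_1$ and the $L_v$ with $v\in\IZ^2$.

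Each element $L_vR_k$, $k\geq1$, has exactly one fixed point in $\IR^2$. So closed orbits of period $k$ correspond to the conjugacy classes of these elements, that is, to the $\phi$-orbits in $\IZ^2/(1-\phi^k)\IZ^2$. All of them are positive hyperbolic and hence good. A Floer cylinder lifts to a map with the same limit at both ends. It has zero energy by Stokes' theorem and is constant. Thus we may take $F_k=0$, and $\del_1=0$.

Let $k\geq3$. We count pairs of pants with $\bk=(1,k-1)$ whose first negative orbit is the fixed point $0$, at first with $G_k=0$. Fix one such cover $h$ on a pair of pants $\Sigma$. Up to translation the others are $h+i\vartheta$. The monodromies at the negative punctures of a curve can be conjugated to $(R_1,L_vR_{k-1})$, where $v\in\IZ^2$ is unique up to powers of $\phi$. We call $v$ the class of the curve. For $v\neq0$ this pair has trivial centralizer. So curves of class $v$ correspond bijectively to pairs of a number $\vartheta\in\IR$ and a solution $(t+\vartheta,u)$ on the universal cover of $\Sigma$ with this monodromy. Applying $R_{-\vartheta}$ turns it into a solution over $h$ itself, with $v$ replaced by $\phi^\vartheta v$.

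So consider the problem over $h$ for any $v=(v_1,v_2)\in\IR^2$. It is affine. Choose equivariant maps $u_v=(v_1f_1,v_2f_2)$ which are locally constant over the ends, with $f_1,f_2$ independent of $v$. The equation for $u=u_v+\xi$ reads $D\xi=-\bar\del_Ju_v$, where the linear Cauchy--Riemann operator $D$ does not depend on $v$. In the trivialization by eigenlines all Conley--Zehnder indices vanish, so $\ind D=\chi(\Sigma)=-1$. By Stokes' theorem a solution has energy
\[ \int u_v^*\omega=c\,Q(v),\qquad Q(v)=v_1v_2, \]
with a constant $c$ depending only on $k$.

If $Q(v)=0$, a solution is therefore constant and fixed by both monodromies, which forces $u=0$ and $v=0$. It follows that $\ker D=0$, so $\coker D\cong\IR$. It also follows that the linear function $v\mapsto[\bar\del_Ju_v]\in\coker D$ has the form $\ell_1v_1+\ell_2v_2$ with $\ell_1\ell_2\neq0$. The curves of class $v\neq0$ thus correspond to the zeros of
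\[ \vartheta\longmapsto\ell_1v_1\lambda^\vartheta+\ell_2v_2\lambda^{-\vartheta}. \]
If $\ell_1\ell_2Q(v)<0$, there is exactly one zero and it is simple. So there is exactly one curve of class $v$, and it is regular. It is not constant, so $c\neq0$.

There are no spheres and no nonconstant cylinders, and $B(\bk)/\IR$ is a circle. So a generic path from $0$ to a regular $G_k$ gives a compact cobordism in each class. The class $v$ therefore contributes $\pm\kappa_\gamma T^{cQ(v)}q_{\gamma_1}q_{\gamma_2}$ to $\del q_\gamma$, where $\gamma,\gamma_1,\gamma_2$ are its asymptotic orbits. This term is nonzero because $\gamma_1$ and $\gamma_2$ have different periods.

It remains to exclude cancellation. Fix two lattice vectors on which $Q$ has opposite signs. For each $k$ one of them, say $v$, satisfies $\ell_1\ell_2Q(v)<0$. A class $v'$ with the same weight has $Q(v')=Q(v)$. Since $\phi$ acts cocompactly on this hyperbola, we may take $v'$ from a finite set independent of $k$. If $v'$ also has the positive orbit $\gamma$, then
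\[ v'-\phi^jv=(1-\phi^k)y\qquad\text{for some }y\in\IZ^2\text{ and }|j|\leq k/2 . \]
On the left $|Q|=O(\lambda^{k/2})$. On the right $|Q|=(\lambda^k+\lambda^{-k}-2)|Q(y)|$. The form $Q$ is proportional to the integral form $\det(y,\phi y)$, and the eigenlines are irrational. So $|Q|$ is bounded away from zero on $\IZ^2-\{0\}$. For large $k$ this forces $y=0$, and $v'$ is the class $v$. Hence $\del_2q_\gamma\neq0$. Since $\del_1=0$ and $\IA_{\good}$ has finite dimension in period $k$, the statement about homology follows. \qed

\end{document}
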